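\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\curl}{curl}

\title[$G_2$-monopoles on Calabi--Yau cylinders]{The classification and the large mass limit of $G_2$-monopoles on Calabi--Yau cylinders}
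\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\SU(2)$ $G_2$-monopoles of finite mass on $Y\times\R$, where $Y$ is an asymptotically conical crepant resolution of a Calabi--Yau cone of complex dimension three. For every value of the mass, we prove that they are classified by their two asymptotic abelian connections, a compact divisor $D\subset Y$, and an isomorphism between the asymptotic line bundles along $D$. The divisor may be singular, reducible and non-reduced.

We then determine the limits of all sequences with fixed asymptotic connections and masses tending to infinity. The energy concentrates on a coassociative cycle. The zeros of the Higgs fields converge to the union of this cycle with finitely many associative cylinders, which end on it or run to infinity. Away from this union the fields abelianize smoothly. An explicit family shows that the associatives do occur. Thus the equality of the concentration set and the zero set, proved by Fadel and Oliveira in dimension three, fails for $G_2$-monopoles.
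\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X^7,\varphi)$ be a complete $G_2$-manifold, let $\psi=\ast\varphi$, and let $E\to X$ be an $\SU(2)$-bundle. We use the inner product $\langle a,b\rangle=-2\tr(ab)$ on $\mathfrak{su}(2)$. A \emph{$G_2$-monopole} consists of a connection $A$ on $E$ and a section $\Phi$ of the adjoint bundle satisfying
\begin{equation}\label{eq:monopole}
 \ast(F_A\wedge\psi)=d_A\Phi .
\end{equation}
The Bianchi identity gives $d_A^*d_A\Phi=0$, and so
\begin{equation}\label{eq:subharmonic}
 \Delta|\Phi|^2=-2|d_A\Phi|^2 .
\end{equation}
Solutions with $d_A\Phi\not\equiv0$ therefore require $X$ to be noncompact. The limit $m$ of $|\Phi|$ at infinity, when it exists, is the \emph{mass}.

Donaldson and Segal \cite[Section 6.3]{DS} proposed that monopoles should correspond to compact coassociative cycles carrying some additional data, and that the correspondence should become visible as $m\to\infty$. The model for this is the Bogomolny equation on an asymptotically conical (AC) $3$-manifold. There, Fadel and Oliveira \cite{FO19} proved that the energy of a sequence of fixed charge and unbounded mass concentrates on a finite set $S$, and that $S$ equals the set $Z$ of accumulation points of Higgs zeros. Off this set the sequence converges to a Dirac monopole \cite{F26}.

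On AC $G_2$-manifolds, the asymptotics of a single monopole were found in \cite{FNO}. By work of Parise--Pigati--Stern \cite{PPS} and Li \cite{L25}, the energy of a large mass sequence concentrates on a coassociative cycle. Fadel and Oliveira \cite{FO26} proved that its support $S$ is contained in $Z$. They obtained equality under an additional monotonicity hypothesis, which they verified for the cohomogeneity one examples of \cite{O14}. When the cycle is a multiple of a smooth submanifold, and under a topological assumption, Li \cite{L26} extracts a Fueter section or a multivalued harmonic form along it. All of these results start from a given sequence. For the second order Yang--Mills--Higgs equations, Badran \cite{Ba} constructs solutions near smooth nondegenerate minimal submanifolds.

These works leave three questions. What are all the monopoles on a given manifold? Can the limiting cycle be singular? Is $S=Z$? In this paper we answer them for the following class of $G_2$-manifolds.

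Let $(Y,\omega,\Omega)$ be a projective crepant resolution of a Calabi--Yau cone of complex dimension three with smooth link, equipped with an AC Ricci-flat K\"ahler metric; see \cite{CoH}. Examples are Calabi's metric on $K_{\PP^2}$ and the ALE metrics on resolutions of isolated singularities $\C^3/\Gamma$ with $\Gamma\subset\SU(3)$. Set
\[
 X=Y\times\R_t,\qquad \varphi=dt\wedge\omega+\operatorname{Re}\Omega,\qquad
 \psi=\tfrac12\omega^2-dt\wedge\operatorname{Im}\Omega .
\]
If $D\subset Y$ is a complex surface and $C\subset Y$ is a complex curve, then $D\times\{t\}$ is coassociative and $C\times\R$ is associative. Let $\rho\geqslant1$ be a radius function on $Y$, and put $r=(\rho^2+t^2)^{1/2}$.

\begin{definition}\label{def:monopole}
A \emph{monopole of mass} $m>0$ on $X$ is a smooth solution of \eqref{eq:monopole} with $d_A\Phi\not\equiv0$ such that $|\Phi|\to m$ as $r\to\infty$ and $\sup_X\rho^2|F_A|<\infty$.
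\end{definition}

This is the analogue on $X$ of the hypotheses of \cite{FNO,L25}. It involves no symmetry and no compatibility with the complex structure of $Y$.

\begin{definition}\label{def:datum}
An \emph{instanton line bundle} on $Y$ is a Hermitian holomorphic line bundle whose curvature satisfies $\Lambda F=0$ and $|F|=O(\rho^{-2})$. A \emph{spectral datum} $(L_+,L_-,\sigma,\tau)$ consists of
\begin{itemize}
\item two instanton line bundles $L_\pm$;
\item a holomorphic section $\sigma$ of $L_+\otimes L_-$, with $|\sigma|\to1$ at infinity, whose divisor $D$ is not zero;
\item an isomorphism $\tau\colon L_+|_D\to L_-|_D$ over the compact, possibly non-reduced, scheme $D$.
\end{itemize}
Two data are \emph{isomorphic} if they are related by unitary holomorphic isomorphisms of the line bundles.
\end{definition}

Our first result is a seven-dimensional counterpart of Donaldson's classification of Euclidean monopoles by rational maps \cite{D84}.

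\begin{theorem}\label{thm:classification}
Fix any $m>0$.
\begin{enumerate}
\item[(a)] There is a natural bijection between gauge equivalence classes of monopoles of mass $m$ on $X$ and isomorphism classes of spectral data.
\item[(b)] The connection of the monopole with datum $(L_+,L_-,\sigma,\tau)$ converges to that of $L_\pm\oplus L_\pm^{-1}$ as $t\to\pm\infty$, and
\[
 \int_X|d_A\Phi|^2=4\pi m\,\vol(D),
\]
where the volume is counted with multiplicity.
\item[(c)] The bundles $L_\pm$ of a spectral datum determine $D$. The moduli space of monopoles of mass $m$ with these asymptotic bundles is in bijection with
\[
 \operatorname{Isom}(L_+|_D,L_-|_D)/\mathrm U(1).
\]
In particular it is independent of $m$. If $D$ is reduced and connected, it consists of the translates of a single monopole.
\end{enumerate}
\end{theorem}

Now let $(A_n,\Phi_n)$ be monopoles of masses $m_n\to\infty$. Following \cite{FO19}, consider the measures and the \emph{zero set}
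\[
 \mu_n:=m_n^{-1}|d_{A_n}\Phi_n|^2\,\vol,\qquad
 Z:=\bigcap_{N\geqslant1}\overline{\bigcup_{n\geqslant N}\Phi_n^{-1}(0)} .
\]
If $\mu_n\rightharpoonup\mu$, we call $S:=\operatorname{supp}\mu$ the \emph{concentration set}. We write $|D|$ for the support of a divisor, $[\,\cdot\,]$ for the volume measure of a cycle counted with multiplicity, and $G$ for the Green function of $X$.

\begin{theorem}\label{thm:limit}
Let $(A_n,\Phi_n)$ be monopoles on $X$ of masses $m_n\to\infty$, all with the same asymptotic bundles $L_\pm$, and hence the same divisor $D$. After passing to a subsequence, there are
\[
 -\infty=t_0<t_1<\dots<t_p<t_{p+1}=+\infty,
\]
effective divisors $D_1,\dots,D_p$ with $\sum_jD_j\leqslant D$, and compact complex curves $C_0,\dots,C_p\subset|D|$, any of which may be empty, such that the following hold.
\begin{enumerate}
\item[(a)] As Radon measures,
\[
 \mu_n\rightharpoonup\mu=4\pi\sum_{j=1}^p\,[D_j\times\{t_j\}].
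\]
\item[(b)] The zero set is
\[
 Z=S\cup\bigcup_{j=0}^p C_j\times\overline{(t_j,t_{j+1})},
\]
and each of its points is the limit of a sequence $x_n\in\Phi_n^{-1}(0)$. An irreducible component of $C_{j-1}$ or $C_j$ which is not contained in $|D_j|$ belongs to both curves.
\item[(c)] On compact subsets of $X\setminus Z$, the curvatures and all their covariant derivatives are uniformly bounded, and
\[
 d_{A_n}\bigl(\Phi_n/|\Phi_n|\bigr)\to0,\qquad m_n-|\Phi_n|\to G\ast\mu
\]
smoothly. The curvatures are unbounded on every neighbourhood of every point of $Z$.
\item[(d)] If the spectral datum is independent of $n$, then $\mu=4\pi[D\times\{0\}]$ and $S=Z=|D|\times\{0\}$.
\end{enumerate}
\end{theorem}

The $t_j$, $D_j$ and $C_j$ are computed from the isomorphisms $\tau_n$ by linear algebra; see Section~\ref{sec:examples}. Part (d) shows that singular coassociative cycles arise as large mass limits. The next theorem shows that the associatives in part (b) cannot be omitted.

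\begin{theorem}\label{thm:example}
Let $Y=K_{\PP^2}$, with zero section $\Sigma$. For every cubic curve $C\subset\Sigma$ and every $T>0$ there is a sequence of monopoles on $X$, with fixed underlying bundle and asymptotic connections and with $m_n\to\infty$, for which
\[
 S=\Sigma\times\{-T,T\},\qquad Z=S\cup\bigl(C\times[-T,T]\bigr).
\]
\end{theorem}

\begin{remark}
The holonomy of $X$ is contained in $\SU(3)$. It has Euclidean volume growth, but its tangent cone at infinity is singular along a line, so it is not AC. Theorem~\ref{thm:example} therefore does not decide whether $S=Z$ on AC $G_2$-manifolds. It shows that this equality cannot follow from a local argument.
\end{remark}

The passage from monopoles to holomorphic data is the scattering method of Hitchin \cite{Hi} and Hurtubise \cite{Hu}. Reconstructing a monopole from a Hermitian Yang--Mills metric is familiar in dimension three \cite{Ja,ChH}. Our main new observation is that the monopole is characterized by two scalar inequalities,
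\[
 |s_+|^2\leqslant e^{-mt},\qquad |s_-|^2\leqslant e^{mt},
\]
for the two decaying solutions $s_\pm$ of the scattering equation. The maximum principle preserves these inequalities. They yield estimates which are independent of the mass, of $\tau$, and of any regularity of $D$, and no approximate solution is needed.

The paper is organized as follows. Section~\ref{sec:prelim} collects background. Section~\ref{sec:examples} describes limits of spectral data and gives examples, including the deduction of Theorem~\ref{thm:example} from the other two theorems. Section~\ref{sec:HYM} shows that every monopole on $X$ comes from a Hermitian Yang--Mills connection. Section~\ref{sec:scattering} constructs its spectral datum, and Section~\ref{sec:existence} inverts this construction and proves Theorem~\ref{thm:classification}. Sections~\ref{sec:zero} and~\ref{sec:measures} prove Theorem~\ref{thm:limit}.

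\section{Preliminaries}\label{sec:prelim}

\subsection{The geometry of $X$}
We normalize $\Omega$ so that at each point it equals $dz_1\wedge dz_2\wedge dz_3$ in a unitary coframe. On the cone, $\Omega=d\eta$ for the holomorphic $2$-form $\eta=\frac13\iota_{\rho\partial_\rho}\Omega$. The vertex is a rational singularity, so $\eta$ extends holomorphically to the resolution \cite{KS}. Thus on $Y$
\begin{equation}\label{eq:eta}
 \Omega=d\eta,\qquad \eta\in\Omega^{2,0}(Y),\qquad |\eta|=O(\rho).
\end{equation}

The manifolds $X$ and $Y$ are Ricci-flat, with bounded geometry and Euclidean volume growth. Hence nonnegative harmonic functions on them are constant, and the Green function of $X$ satisfies $G\lesssim d^{-5}$ and $|\nabla G|\lesssim d^{-6}$, where $d$ is the distance \cite{LY,SY}.

\begin{lemma}\label{lem:linear}\leavevmode
\begin{enumerate}
\item[(i)] If $u$ is subharmonic and bounded above on $X$, and $\limsup_{\rho\to\infty}\sup_tu\leqslant0$, then $u\leqslant0$.
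\item[(ii)] Let $\xi$ be a tensor on $X$ which is $O(e^{-cr})$ together with each of its derivatives. Then $\nabla^*\nabla\zeta=\xi$ has a solution with $|\zeta|+|\nabla\zeta|=O(r^{-5})$ and
\[
 \int_{R\leqslant r\leqslant2R}|\nabla\zeta|^2=O(R^{-5}).
\]
If $\xi$ is a function, then $\nabla^k\zeta=O(r^{-6})$ for all $k\geqslant1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f>0$ be the first Dirichlet eigenfunction of $\{\rho<R+1\}\subset Y$, with eigenvalue $\lambda^2$. Then $f\cosh(\lambda t)$ is harmonic. Apply the maximum principle to $u-\epsilon f\cosh(\lambda t)$ on $\{\rho\leqslant R\}\times\R$, and let $\epsilon\to0$ and then $R\to\infty$.

(ii) Solve the Dirichlet problem on an exhaustion. Kato's inequality gives $|\zeta|\leqslant G\ast|\xi|=O(r^{-5})$, so we can pass to the limit. The two gradient bounds follow from interior estimates on unit balls and from Caccioppoli's inequality. For functions, $\zeta=G\ast\xi$, and we use the bound on $\nabla G$ followed by interior estimates.
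\end{proof}

\subsection{Hermitian Yang--Mills metrics}\label{sec:dictionary}
Put $w=t+\ii\theta$. On $Y\times\C$ let
\[
 \tilde\omega=\omega+dt\wedge d\theta,\qquad\tilde\Omega=\Omega\wedge dw,\qquad \bA=A-\Phi\,d\theta,\qquad \bF=F_A-d_A\Phi\wedge d\theta .
\]
When convenient we take $\theta$ to be periodic. Write $F_A=F_Y+dt\wedge e$ and
\[
 \beta:=e^{0,1}+\ii\,\bar\partial_A\Phi=[\nabla_t-\ii\Phi,\bar\partial_A],
\]
where $\bar\partial_A$ acts along $Y$. Then $\bF^{0,2}=F_Y^{0,2}+\frac12d\bar w\wedge\beta$. Separating the terms of \eqref{eq:monopole} with and without $dt$ gives
\[
 \Lambda F_Y=\nabla_t\Phi,\qquad \beta\wedge\omega^2=\ii F_Y^{2,0}\wedge\bar\Omega .
\]
These are equivalent to the $\mathrm{Spin}(7)$-instanton equations
\begin{equation}\label{eq:spin7}
 \Lambda\bF=0,\qquad \bF^{2,0}\wedge\tilde\omega^2=\tfrac{\ii}{2}\,\bF^{0,2}\wedge\tilde\Omega .
\end{equation}
In particular $\bA$ is a Yang--Mills connection.

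Suppose that $\bF^{0,2}=0$. Parallel transport for $\nabla_t-\ii\Phi$ then identifies the restrictions of $E$ to the slices $Y\times\{t\}$ with one holomorphic bundle $\cE\to Y$ with trivialized determinant. The Hermitian metric becomes a family $H=H(t)$ of metrics of determinant one on $\cE$, and
\begin{equation}\label{eq:Higgs}
 H^{-1}\partial_tH=2\ii\Phi .
\end{equation}
This endomorphism has eigenvalues $\pm|\Phi|$. The connection $\bA$ is the Chern connection of $H$ over $Y\times\C$. We call $H$ \emph{Hermitian Yang--Mills} (HYM) if $\Lambda\bF=0$. Conversely, every $\theta$-independent HYM metric of determinant one gives a solution of \eqref{eq:monopole}. We use three standard facts.
\begin{enumerate}
\item[(H1)] If $v$ is a holomorphic section of a bundle with a HYM metric, then $\log|v|^2$ is subharmonic.
\item[(H2)] Over a compact connected K\"ahler manifold with nonempty smooth boundary, every holomorphic bundle has a unique HYM metric with prescribed smooth boundary values \cite[Theorem 1]{D92}.
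\item[(H3)] Let $g$ be the Gram matrix of a holomorphic frame over a ball, for a HYM metric. If $K^{-1}\leqslant g\leqslant K$, then on the ball of half the radius each derivative of $g$ is bounded in terms of $K$ and the geometry of the ball \cite[Proposition 1]{BS}, \cite[Appendix C]{JW}.
\end{enumerate}

\subsection{The bundle of a spectral datum}\label{sec:bundle}
Let $(L_+,L_-,\sigma,\tau)$ be a spectral datum. The Poincar\'e--Lelong formula and the maximum principle give
\begin{equation}\label{eq:PL}
 \Delta\log|\sigma|^2=-4\pi[D],\qquad |\sigma|<1 .
\end{equation}
Define the sheaf
\[
 \cE_\tau:=\{(a,b)\in L_+\oplus L_-:\ b|_D=\tau\,a|_D\},\qquad (a,b)\wedge(a',b'):=\frac{ab'-a'b}{\sigma}.
\]
If $\tilde\tau$ is a local extension of $\tau$, then $(1,\tilde\tau)$ and $(0,\sigma)$ form a frame. So $\cE_\tau$ is a rank two bundle, and $\wedge$ trivializes its determinant. The sections
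\[
 s_+:=(0,-\sigma)\in H^0(\cE_\tau\otimes L_+),\qquad s_-:=(\sigma,0)\in H^0(\cE_\tau\otimes L_-)
\]
vanish nowhere as sections of these bundles. For $v=(a,b)$ they satisfy
\begin{equation}\label{eq:identities}
 s_+\wedge s_-=\sigma,\qquad s_+\wedge v=a,\qquad s_-\wedge v=b,\qquad \sigma v=as_--bs_+ .
\end{equation}

Conversely, let $\cE$ be a rank two bundle with trivialized determinant and nowhere vanishing sections $s_\pm\in H^0(\cE\otimes L_\pm)$ such that $s_+\wedge s_-=\sigma$. Locally choose $v$ with $s_+\wedge v=1$, and write $s_-=\tilde\tau s_++\sigma v$. Then $\tau:=\tilde\tau|_D$ is globally defined by $s_-|_D=\tau s_+|_D$, and it is invertible because $s_-$ does not vanish. The map $(s_+\wedge\cdot\,,s_-\wedge\cdot)$ sends $v$ to $(1,\tilde\tau)$ and $s_+$ to $(0,-\sigma)$, so it identifies $\cE$ with $\cE_\tau$. Thus giving $\tau$ is the same as giving $(\cE,s_+,s_-)$ up to isomorphism.

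\medskip
\noindent\textbf{Conventions.} We take $\Delta=d^*d$. The letter $c$ denotes a positive constant which may change from line to line, and $x\lesssim y$ means $x\leqslant cy$. In Sections~\ref{sec:HYM} and~\ref{sec:scattering} constants may depend on the monopole. In local computations we trivialize $L_\pm$ holomorphically. We use without comment that $\sigma\cO(U)$ is closed in $\cO(U)$, and that division by $\sigma$ is continuous on it, for locally uniform convergence.

\section{Limits of spectral data and motivating examples}\label{sec:examples}

\subsection{The limiting ideals}\label{sec:ideals}
Fix $L_\pm$ and $\sigma$, a sequence $m_n\to\infty$, and isomorphisms $\tau_n\colon L_+|_D\to L_-|_D$. Translating a monopole of mass $m$ by $-t$ will replace $\tau$ by $e^{-mt}\tau$. We therefore study the limits of the sheaves $\cE_{e^{-m_nt}\tau_n}$. Quot schemes serve a similar purpose for HYM connections on compact manifolds in \cite{GSTW}.

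The scheme $D$ is projective; fix an ample line bundle $\cO(1)$ on it. Let $Q$ be the Quot scheme of quotients of $(L_+\oplus L_-)|_D$ with the Hilbert polynomial of $L_-|_D$. For $q\in Q$, let $\mathcal K_q$ be the kernel, and let $\cE_q\subset L_+\oplus L_-$ be its preimage on $Y$. The sheaves $\cE_q$ form a flat family. The graphs of isomorphisms $\tau$ form a Zariski open subset $Q^\circ\subset Q$, on which $\cE_q=\cE_\tau$.

Fix $N$ large and put $V_\pm:=H^0(D,L_\pm(N))$. By Grothendieck's construction \cite[Section 2.2]{HL}, the sheaves $L_\pm|_D(N)$ and $\mathcal K_q(N)$ are globally generated, and $q\mapsto H^0(\mathcal K_q(N))$ embeds $Q$ as a closed subscheme of a Grassmannian of $V_+\oplus V_-$.

Choose inner products on $V_\pm$, and take a singular value decomposition of $\tau_n\colon V_+\to V_-$:
\[
 \tau_nx^+_{n,k}=\lambda_{n,k}\,x^-_{n,k},\qquad\lambda_{n,k}>0,
\]
where $(x^\pm_{n,k})_k$ are orthonormal bases. Pass to a subsequence along which
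\[
 x^\pm_{n,k}\to x_k^\pm,\qquad m_n^{-1}\log\lambda_{n,k}\to h_k\in[-\infty,+\infty].
\]
Let $t_1<\dots<t_p$ be the finite values among the $h_k$. We call the other real numbers \emph{regular}. For every $t\in\R$ put
\[
 W_+(t):=\operatorname{span}\{x_k^+:h_k<t\},\qquad W_-(t):=\operatorname{span}\{x_k^-:h_k>t\}.
\]
Let $I_\pm(t)\subset\cO_Y$ be the ideal generated by $\sigma$ and by local extensions of the basis vectors of $W_\pm(t)$.

For regular $t$, the graph of $e^{-m_nt}\tau_n$ converges to $W_+(t)\oplus W_-(t)$. So the corresponding points $q_n(t)\in Q^\circ$ converge to a point $q(t)\in Q$, and
\begin{equation}\label{eq:flatlimit}
 \cE_{q(t)}=I_+(t)L_+\oplus I_-(t)L_- .
\end{equation}

\begin{lemma}\label{lem:sections}
Let $(y,t_*)\in X$, and let $f_\pm$ be among the above generators of $I_\pm(t_*)$ near $y$. There are $\delta>0$, a neighbourhood $U$ of $y$, and sections $v_n^\pm=(a_n^\pm,b_n^\pm)$ of $\cE_{\tau_n}$ over $U$ such that
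\[
 (a_n^+,\,e^{-m_nt}b_n^+)\to(f_+,0),\qquad (e^{m_nt}a_n^-,\,b_n^-)\to(0,f_-)
\]
uniformly on $U$ and for $|t-t_*|<\delta$. Moreover $\sigma$ divides $f_+f_-$, and $v_n^+\wedge v_n^-\to f_+f_-/\sigma$.
\end{lemma}

\begin{proof}
Choose linear maps $x\mapsto\tilde x$ extending elements of $V_\pm$ holomorphically to a neighbourhood of $y$. If $f_+=\tilde x_k^+$ with $h_k<t_*$, take $v_n^+=(\tilde x^+_{n,k},\lambda_{n,k}\tilde x^-_{n,k})$. If $f_+=\sigma$, take $v_n^+=(\sigma,0)$. Likewise take $v_n^-=(\lambda_{n,l}^{-1}\tilde x^+_{n,l},\tilde x^-_{n,l})$ with $h_l>t_*$, or $v_n^-=(0,\sigma)$. The stated limits are immediate, and they imply $\sigma\,v_n^+\wedge v_n^-=a_n^+b_n^--a_n^-b_n^+\to f_+f_-$.
\end{proof}

By the lemma, $J(t):=\sigma^{-1}I_+(t)I_-(t)$ is an ideal of $\cO_Y$. Define
\[
 \cZ:=\{(y,t)\in X:\ y\text{ is a zero of }J(t)\}.
\]
Write $I_\pm(t)=\cO(-D_\pm(t))\,\bar I_\pm(t)$, where $0\leqslant D_\pm(t)\leqslant D$ and the zero set of $\bar I_\pm(t)$ has dimension at most one. The ideal $I_+(t)$ increases with $t$, and $I_-(t)$ decreases. We set
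\[
 D_j:=D_+(t_j-0)-D_+(t_j+0)\geqslant0,
\]
so that $\sum_jD_j\leqslant D$. We let $C_j$ be the zero set of $J(t)$ for $t_j<t<t_{j+1}$. These are the objects that appear in Theorem~\ref{thm:limit}.

\begin{proposition}\label{prop:algebra}
For regular $t$ we have $D_+(t)+D_-(t)=D$. Each $C_j$ is empty or of pure dimension one, and
\begin{equation}\label{eq:Z}
 \cZ=\bigcup_{j=1}^p|D_j|\times\{t_j\}\ \cup\ \bigcup_{j=0}^pC_j\times\overline{(t_j,t_{j+1})}.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:sections} gives $D_+(t)+D_-(t)\geqslant D$. For regular $t$, compare the leading terms of the Hilbert polynomials of the quotients at $q(t)$ and $q_n(t)$. By \eqref{eq:flatlimit}, the two divisors have the same degree, so they are equal. Hence $J(t)=\bar I_+(t)\bar I_-(t)$ and $\dim C_j\leqslant1$.

Since $I_+(t_j)=I_+(t_j-0)$ and $I_-(t_j)=I_-(t_j+0)$, we have
\[
 J(t_j)=\cO(-D_j)\,\bar I_+(t_j-0)\,\bar I_-(t_j+0)\subset J(t_j-0)\cap J(t_j+0).
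\]
So the zero set of $J(t_j)$ is $|D_j|\cup C_{j-1}\cup C_j$. This proves \eqref{eq:Z}.

We exclude isolated points by an argument of Grothendieck--Lefschetz type. Let $t$ be regular, and suppose that $y$ is an isolated zero of $J(t)$. The stalk $M_0\cong\bar I_+\oplus\bar I_-$ of $\cE_{q(t)}$ at $y$ has finite nonzero colength in $\cO_{Y,y}^2$. Since $\dim Y=3$, its local cohomology satisfies
\[
 H^0_{\mathfrak m}(M_0)=H^2_{\mathfrak m}(M_0)=0,\qquad H^1_{\mathfrak m}(M_0)=\cO^2_{Y,y}/M_0\neq0 .
\]
Choose a holomorphic disc in $Q$, with coordinate $z$, which sends $0$ to $q(t)$ and all other points into $Q^\circ$. Pull the family back to this disc, and let $M$ be its stalk at $(y,0)$. By flatness, the family is locally free on a punctured neighbourhood of $(y,0)$ in a smooth fourfold. By local duality, $H^1_{\mathfrak m}(M)$ and $H^2_{\mathfrak m}(M)$ have finite length. Since $M/zM=M_0$, there is an exact sequence
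\[
 0\to H^1_{\mathfrak m}(M)\xrightarrow{z}H^1_{\mathfrak m}(M)\to H^1_{\mathfrak m}(M_0)\to H^2_{\mathfrak m}(M)\xrightarrow{z}H^2_{\mathfrak m}(M)\to0 .
\]
Counting lengths gives $H^1_{\mathfrak m}(M_0)=0$, a contradiction.
\end{proof}

\subsection{Constant data and singular cycles}\label{sec:constant}
If $\tau_n$ is independent of $n$, then every $h_k$ is zero. Hence $(I_+,I_-)$ equals $(\cO(-D),\cO)$ for $t<0$ and $(\cO,\cO(-D))$ for $t>0$. So $p=1$, $t_1=0$, $D_1=D$ and $C_0=C_1=\varnothing$.

Such data are plentiful. Let $D'\neq0$ be any compact effective divisor. Give $\cO(D')$ a metric for which its canonical section $\sigma'$ has norm one outside a compact set. Multiply the metric by $e^f$, where $f$ is the decaying solution of the Poisson equation which makes $\Lambda F$ vanish. The source has compact support, so the new curvature is $O(\rho^{-6})$. Then
\[
 (\cO(D'),\cO(D'),\sigma'^2,1)
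\]
is a spectral datum. By Theorems~\ref{thm:classification} and~\ref{thm:limit}, the cycle $2D'\times\{0\}$ is a large mass limit, whatever the singularities of $D'$. For instance, $D'$ can be the exceptional divisor of the crepant resolution of $\C^3/\mathbb Z_5$ with weights $(1,1,3)$, which consists of two surfaces meeting along a curve.

\subsection{The canonical bundle of $\PP^2$}
Let $Y=K_{\PP^2}$, $L_\pm=\cO(k\Sigma)$ and $D=2k\Sigma$. Holomorphic functions on $Y$ which are homogeneous of degree $j$ on the fibres are sections of $\cO_{\PP^2}(3j)$. Theorem~\ref{thm:classification}(c) identifies the moduli space, for every mass, with
\[
 H^0(\cO_D)^\times/\mathrm U(1)\cong\R\times\bigoplus_{j=1}^{2k-1}H^0(\PP^2,\cO(3j)).
\]

\begin{remark}
If $z$ is the fibre coordinate, then $\tau/z^{2k}$ is a holomorphic family over $\Sigma$ of based rational maps of degree $2k$. By \cite{D84}, it is a family of Euclidean monopoles on the normal spaces of $\Sigma\times\{0\}$. So $\tau$ plays the role of the Fueter section in \cite{DS,L26}. We do not analyse the rescaled limits in the normal directions, and we make no use of this interpretation.
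\end{remark}

\subsection{An example with $S\neq Z$}

\begin{proof}[Proof of Theorem~\ref{thm:example}, assuming Theorems~\ref{thm:classification} and~\ref{thm:limit}]
Take $k=1$. An equation of the cubic $C$ defines a fibrewise linear function $\kappa$ on $Y$, and $\kappa^2=0$ on $D=2\Sigma$. Consider the monopoles of masses $m_n\to\infty$ with
\[
 \tau_n=1+e^{m_nT}\kappa,\qquad\tau_n^{-1}=1-e^{m_nT}\kappa .
\]
The $\tau_n$ lie in a connected family, so the underlying bundles are isomorphic.

Take $\cO(1)$ pulled back from $\PP^2$. Then $V_\pm=V^0\oplus V^1$, the sum of the fibrewise constant and the fibrewise linear sections. Multiplication by $\kappa$ is injective from $V^0$ to $V^1$, and it kills $V^1$.

For $t>T$ we have $e^{-m_nt}\tau_n\to0$, so $I_+=\cO$ and $I_-=\cO(-2\Sigma)$. For $0<t<T$, the graph of $e^{-m_nt}\tau_n$ contains
\[
 (x,\,e^{-m_nt}x)\to(x,0)\quad(x\in V^1),\qquad
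 (e^{m_n(t-T)}x,\ e^{-m_nT}x+\kappa x)\to(0,\kappa x)\quad(x\in V^0).
\]
By counting dimensions, $W_+=V^1$ and $W_-=\kappa V^0$. Hence
\[
 I_+=\cO(-\Sigma),\qquad I_-=\cO(-\Sigma)\,\mathcal I_C,
\]
where $\mathcal I_C\subset\cO_Y$ is the ideal of the cubic. For $t<0$, the same computation with $\tau_n^{-1}$ exchanges $I_+$ and $I_-$. Therefore
\[
 (t_1,t_2,t_3)=(-T,0,T),\qquad(D_1,D_2,D_3)=(\Sigma,0,\Sigma),
\]
while $C_1=C_2=C$ and $C_0=C_3=\varnothing$. Now apply Theorem~\ref{thm:limit}.
\end{proof}

\section{Reduction to the Hermitian Yang--Mills equation}\label{sec:HYM}

In this section and the next, $(A,\Phi)$ is as in Definition~\ref{def:monopole}, except that we allow $d_A\Phi\equiv0$. Outside a compact set put $\Psi=\Phi/|\Phi|$, and let $\perp$ denote the component orthogonal to $\Psi$. The curvature need not decay in the $t$ direction, so we cannot quote the asymptotics of \cite{FNO}. We use an Agmon estimate instead.

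\begin{lemma}\label{lem:decay}
We have $|\Phi|\leqslant m$. The forms $d_A\Psi$ and $\bF^\perp$ are $O(e^{-cr})$, together with each of their covariant derivatives. Moreover $m-|\Phi|=O(r^{-5})$, and $\nabla_A^k\Phi=O(r^{-6})$ for all $k\geqslant1$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:subharmonic} and the maximum principle. By \eqref{eq:monopole}, $|\bF|\lesssim|F_A|\lesssim\rho^{-2}$. Since $\bA$ is Yang--Mills, Uhlenbeck's gauge fixing \cite{U} and elliptic estimates bound every covariant derivative of $\bF$ uniformly on $X$. Testing \eqref{eq:subharmonic} against a cutoff function gives
\[
 \int_{B_1(x)}|d_A\Phi|^2\lesssim\sup_{B_2(x)}(m^2-|\Phi|^2).
\]
So $\xi:=d_A\Phi$ tends to zero at infinity.

The operator $\curl_A=\ast(\psi\wedge d_A\,\cdot\,)$ on $1$-forms is formally self-adjoint, and $\ad_\Phi$ is skew-adjoint. Put $P=\curl_A+\ad_\Phi$. Equation \eqref{eq:monopole} gives $\curl_A\xi=[\xi,\Phi]$, that is, $P\xi=0$. For compactly supported $\zeta$,
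\[
 \|P\zeta\|^2_{L^2}=\|\curl_A\zeta\|_{L^2}^2+\|[\Phi,\zeta]\|_{L^2}^2+\langle\zeta,[\curl_A,\ad_\Phi]\zeta\rangle_{L^2}.
\]
The commutator is an endomorphism of size $O(|\xi|)$. Hence $\|P\zeta\|_{L^2}\geqslant\frac m2\|\zeta\|_{L^2}$ if $\zeta=\zeta^\perp$ is supported in $\{r>R\}$ and $R$ is large.

The projection $\perp$ commutes with $\ad_\Phi$. Its commutator with $\curl_A$ is $O(|d_A\Psi|)$, and $d_A\Psi=\xi^\perp/|\Phi|$. So $|P\xi^\perp|\lesssim|\xi||\xi^\perp|$. After increasing $R$, we conclude that
\[
 \|f\xi^\perp\|_{L^2}\lesssim\bigl\||df|\,\xi^\perp\bigr\|_{L^2}
\]
for all Lipschitz functions $f$ with compact support in $\{r>R\}$. Since $\xi$ is bounded and the volume growth is polynomial, this extends to $f=\chi e^{-\epsilon d(x,\cdot)}$, where $\chi$ is a fixed cutoff equal to one near infinity. For small $\epsilon$ the term involving the derivative of the exponential is absorbed, and we obtain
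\[
 \int_{B_1(x)}|\xi^\perp|^2\lesssim e^{-cr(x)}.
\]
Interpolation with the uniform derivative bounds gives the decay of $d_A\Psi$ and its derivatives. The decay of $F_A^\perp$ follows from $[F_A,\Psi]=d_Ad_A\Psi$.

Finally, $\Delta|\Phi|=-|\Phi||d_A\Psi|^2$ outside a compact set. A smooth function on $X$ which equals $m-|\Phi|$ near infinity tends to zero, so it is the Green potential of its Laplacian. Lemma~\ref{lem:linear}(ii) gives the remaining claims.
\end{proof}

On a compact Calabi--Yau fourfold, a statement like the next one follows from Chern--Weil theory \cite{Le}. Here we must also control a boundary term.

\begin{proposition}\label{prop:HYM}
We have $\bF^{0,2}=0$.
\end{proposition}

\begin{proof}
We work on $X\times S^1$. The Bianchi identity gives $\bar\partial_{\bA}\bF^{0,2}=0$. By \eqref{eq:spin7},
\[
 \ast\bF^{2,0}=\tfrac12\bF^{2,0}\wedge\tilde\omega^2=\tfrac{\ii}{4}\bF^{0,2}\wedge\tilde\Omega
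\]
is $d_{\bA}$-closed. Conjugating, $\bar\partial_{\bA}^*\bF^{0,2}=0$.

Let $\gamma=\chi\langle\bF^{0,2},\Psi\rangle$, with $\chi$ as in the previous proof, and let $\mathsf D=\sqrt2(\bar\partial+\bar\partial^*)$. By Lemma~\ref{lem:decay}, $\mathsf D\gamma$ and its derivatives are $O(e^{-cr})$. As the metric is Ricci-flat, $\mathsf D^2=\nabla^*\nabla$ on $(0,q)$-forms. Let $\zeta$ be the $\theta$-independent solution of $\mathsf D^2\zeta=\mathsf D\gamma$ given by Lemma~\ref{lem:linear}(ii). Then $\mathsf D(\gamma-\mathsf D\zeta)=0$, so $|\gamma-\mathsf D\zeta|^2$ is subharmonic. It is $O(\rho^{-4})$, and so it vanishes by Lemma~\ref{lem:linear}(i). It follows that
\begin{equation}\label{eq:annulus}
 \int_{R\leqslant r\leqslant2R}|\bF^{0,2}|^2\lesssim R^{-5}.
\end{equation}

The form $\langle\bF\wedge\bF\rangle$ is closed, and \eqref{eq:spin7} gives
\[
 \langle\bF\wedge\bF\rangle\wedge\tilde\Omega=-4\ii\,|\bF^{0,2}|^2\,\vol .
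\]
By \eqref{eq:eta}, $\tilde\Omega=d(\eta\wedge dw)$, and $\eta\wedge dw$ has type $(3,0)$. Only the $(1,3)$ and $(0,4)$ parts of $\langle\bF\wedge\bF\rangle$ have nonzero product with it, and both contain a factor $\bF^{0,2}$. Integrate by parts against a cutoff which equals one for $r\leqslant R$ and zero for $r\geqslant2R$. This gives
\[
 \int_{r\leqslant R}|\bF^{0,2}|^2\lesssim\frac1R\int_{R\leqslant r\leqslant2R}\rho\,|\bF|\,|\bF^{0,2}|
 \lesssim\frac1R\Bigl(\int_{r\leqslant2R}\rho^{-2}\Bigr)^{1/2}R^{-5/2}\lesssim\frac1R,
\]
where we used \eqref{eq:annulus}. Let $R\to\infty$.
\end{proof}

\section{The spectral datum of a monopole}\label{sec:scattering}

By Proposition~\ref{prop:HYM} and Section~\ref{sec:dictionary}, the monopole is described by a holomorphic bundle $\cE\to Y$ and a HYM metric $H(t)$.

\begin{proposition}\label{prop:scattering}
There are instanton line bundles $L_\pm$ and nowhere vanishing sections $s_\pm\in H^0(\cE\otimes L_\pm)$ such that $e^{\pm mt}|s_\pm|^2_H\to1$ as $t\to\pm\infty$. They are unique up to unitary isomorphism of $L_\pm$, and they satisfy
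\begin{equation}\label{eq:barrier}
 |s_+|_H^2\leqslant e^{-mt},\qquad|s_-|_H^2\leqslant e^{mt}.
\end{equation}
The section $\sigma:=s_+\wedge s_-$ satisfies $|\sigma|\to1$ at infinity. With $D$ its divisor, the conclusions of Theorem~\ref{thm:classification}\textup{(b)} hold.
\end{proposition}

\begin{proof}
Fix $R_0$ large. On $\{r\geqslant R_0\}$ write $E=\ell\oplus\ell^{-1}$, where $2\ii\Phi$ acts on $\ell$ by $-|\Phi|$. By Lemma~\ref{lem:decay}, the off-diagonal part of $A$ is $O(e^{-cr})$ with all derivatives. Since $e^{0,1}=-\ii\bar\partial_A\Phi$, the $dt$ component of the curvature of $\ell$ is $O(r^{-6})$ with all derivatives, and so it is integrable in $t$. Therefore, in temporal gauge, the connection on $\ell$ converges smoothly on compact subsets of $Y$ as $t\to\pm\infty$. Call the limits $L_+^{-1}$ and $L_-$ respectively. They are instanton line bundles, because $F_Y^{0,2}=0$, $\Lambda F_Y=\nabla_t\Phi\to0$ and $|F_A|\lesssim\rho^{-2}$.

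Consider a half-line $\{y\}\times[R_0,\infty)$, or the whole line if $\rho(y)\geqslant R_0$. In the above gauge, the equation $(\nabla_t-\ii\Phi)v=0$ for $v=(\alpha_1,\alpha_2)$ reads
\[
 \dot\alpha_1=-\tfrac12|\Phi|\alpha_1+\epsilon\alpha_2,\qquad
 \dot\alpha_2=\tfrac12|\Phi|\alpha_2-\bar\epsilon\alpha_1,\qquad\epsilon=O(e^{-cr}).
\]
The ratio $\zeta=\alpha_2/\alpha_1$ satisfies $\dot\zeta=|\Phi|\zeta-\bar\epsilon-\epsilon\zeta^2$. The contraction mapping principle, applied to
\[
 \zeta(t)=\int_t^\infty\exp\Bigl(-\int_t^{t'}|\Phi|\Bigr)\,(\bar\epsilon+\epsilon\zeta^2)(t')\,dt',
\]
gives a solution $\zeta=O(e^{-cr})$. It is smooth in $y$, and its $y$-derivatives decay exponentially as $t\to+\infty$. Put
\[
 s_+:=\exp\Bigl(-\frac{mt}2-\int_t^\infty\bigl(\tfrac12(m-|\Phi|)+\epsilon\zeta\bigr)dt'\Bigr)\,(1,\zeta).
\]
This solves the scattering equation, and so it defines a smooth nowhere vanishing section of $\cE\otimes L_+$. We have $e^{mt/2}s_+\to(1,0)$ smoothly on compact subsets of $Y$.

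The wedge product of two solutions is independent of $t$, so every solution which decays as $t\to+\infty$ is a multiple of $s_+$. This gives the uniqueness statement. It also shows that $s_+$ is holomorphic. Indeed, the components of $\bar\partial s_+$ are solutions, and $e^{mt/2}\bar\partial s_+\to0$, so they vanish. The section $s_-$ is constructed in the same way from $\ell^{-1}$ as $t\to-\infty$.

By \eqref{eq:Higgs},
\begin{equation}\label{eq:monotone}
 \partial_t\bigl(\log|s_+|_H^2+mt\bigr)\geqslant m-|\Phi|\geqslant0 .
\end{equation}
The function in brackets tends to zero as $t\to+\infty$, so it is nonpositive. The same argument applies to $s_-$, and this proves \eqref{eq:barrier}.

For $\rho\geqslant R_0$, evaluating the formulae for $s_\pm$ at $t=0$ gives
\begin{equation}\label{eq:sigma}
 \log|\sigma|^2=-\int_\R(m-|\Phi|)\,dt+O(e^{-c\rho})=O(\rho^{-4}).
\end{equation}
So $|\sigma|\to1$, and $D$ is compact.

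It remains to compute the energy. Let $\phi=(m^2-|\Phi|^2)/2m=m-|\Phi|+O(r^{-10})$, and define a function on $Y$ by $f=\log|\sigma|^2+\int_\R\phi\,dt$. Then $f=O(\rho^{-9})$ by \eqref{eq:sigma}. By \eqref{eq:subharmonic} and the Poincar\'e--Lelong formula,
\[
 \Delta f=m^{-1}\int_\R|d_A\Phi|^2\,dt-4\pi[D].
\]
Test this against a cutoff $\chi(\rho/R)$ which equals one for $\rho\leqslant R$. The left side contributes $O(R^{-5})$, and letting $R\to\infty$ gives the energy identity.
\end{proof}

The energy identity shows that $D\neq0$ if and only if $d_A\Phi\not\equiv0$. By Section~\ref{sec:bundle}, every monopole of mass $m$ therefore determines a spectral datum up to isomorphism.

\section{Existence and uniqueness}\label{sec:existence}

Fix $m>0$ and a spectral datum. Call a $\theta$-independent metric $H$ on $\cE_\tau$, defined over an open subset of $X$, \emph{admissible} if it is HYM, has determinant one, and satisfies \eqref{eq:barrier}. For $v=(a,b)$ put
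\[
 \|v\|^2:=e^{mt}|a|^2+e^{-mt}|b|^2 .
\]
The following estimate is the basis of everything that follows.

\begin{lemma}[Estimate uniform in the mass]\label{lem:frames}
Let $H$ be admissible.
\begin{enumerate}
\item[(i)] We have $\frac12\|v\|^2\leqslant|v|_H^2\leqslant2|\sigma|^{-2}\|v\|^2$. The functions $u_\pm:=\log|s_\pm|_H^2\pm mt$ are subharmonic and satisfy $\log|\sigma|^2\leqslant u_\pm\leqslant0$.
\item[(ii)] Let $v_1,v_2$ be holomorphic sections over a small ball $B\subset Y\times\C$ on which $H$ is defined. Suppose that $\|v_k\|\leqslant K$ and $|v_1\wedge v_2|\geqslant K^{-1}$. Then, on the concentric ball of a quarter of the radius, the matrix $g_{kl}=H(v_k,v_l)$, its inverse and each of its derivatives are bounded. The bounds depend only on $K$, on $(L_\pm,\sigma)$ and on the projection of $B$ to $Y$. They do not depend on $m$ or $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
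(i) By \eqref{eq:identities} and \eqref{eq:barrier},
\[
 |a|\leqslant e^{-mt/2}|v|_H,\qquad|b|\leqslant e^{mt/2}|v|_H,\qquad|\sigma||v|_H\leqslant e^{mt/2}|a|+e^{-mt/2}|b| .
\]
This gives the first claim. The $u_\pm$ are subharmonic by (H1), they are nonpositive, and $u_++u_-\geqslant\log|s_+\wedge s_-|^2=\log|\sigma|^2$.

(ii) The subharmonic function $\log|v_k|_H^2$ is at most $\log(2K^2)-\log|\sigma|^2$, which is locally integrable. The mean value inequality bounds it above on the ball of half the radius. Since $\det g=|v_1\wedge v_2|^2\geqslant K^{-2}$, the inverse of $g$ is bounded too. Now apply (H3).
\end{proof}

\begin{proposition}\label{prop:admissible}
There is exactly one admissible metric on $\cE_\tau$ over $X$.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} Let $H_1,H_2$ be admissible, and put $u=\log\frac12\tr(H_1^{-1}H_2)$. Then $u\geqslant0$, with equality only where $H_1=H_2$. It is subharmonic, by (H1) applied to the identity map of $\cE_\tau$. Off $|D|\times\R$, the Gram matrices of $e^{mt/2}s_+$ and $e^{-mt/2}s_-$ for the two metrics have determinant $|\sigma|^2$ and diagonal entries at most one. Their off-diagonal entries thus have squared modulus at most $1-|\sigma|^2$. It follows that
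\[
 u\leqslant\log\bigl(2|\sigma|^{-2}-1\bigr).
\]
The right side is independent of $t$, locally integrable, and tends to zero as $\rho\to\infty$. So $u$ is bounded, by the mean value inequality, and Lemma~\ref{lem:linear}(i) gives $u=0$.

\emph{Existence.} Let $R$ be large. The semidefinite form $H_0=\|\cdot\|^2$ on $\cE_\tau$ is nowhere zero and has determinant $|\sigma|^2$. It satisfies $e^{\pm mt}\|s_\pm\|^2=|\sigma|^2$. Let $H_*$ be any metric of determinant one, and let $H_\epsilon$ be $H_0+\epsilon H_*$ rescaled to have determinant one. On the compact set $\{r\leqslant R\}$,
\[
 e^{\pm mt}|s_\pm|^2_{H_\epsilon}\leqslant\frac{|\sigma|^2+O(\epsilon)}{(|\sigma|^2+c\epsilon)^{1/2}}\leqslant|\sigma|+O(\epsilon^{1/2}).
\]
By \eqref{eq:PL}, this is at most one for small $\epsilon$.

Use (H2) to solve the Dirichlet problem on $\{r\leqslant R\}\times S^1$ with boundary values $H_\epsilon$. By uniqueness the solution is $\theta$-independent. The logarithm of its determinant is harmonic and vanishes on the boundary, so the determinant is one. By (H1) and the maximum principle, \eqref{eq:barrier} holds in the interior. So the solution is admissible. Lemma~\ref{lem:frames}(ii), applied to fixed local frames, shows that along a sequence $R\to\infty$ these solutions converge smoothly on compact sets to an admissible metric over $X$.
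\end{proof}

\begin{proposition}\label{prop:ismonopole}
The admissible metric defines a monopole of mass $m$, whose spectral datum is the given one.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:frames} to frames of the form
\begin{equation}\label{eq:twisted}
 v_1=e^{-mw/2}v^+,\qquad v_2=e^{mw/2}v^-,
\end{equation}
where $v^\pm$ are local sections of $\cE_\tau$ over $Y$. Near a point of $|D|$, take
\[
 (v^+,v^-)=\bigl((1,\tilde\tau),(0,\sigma)\bigr)\ \text{ for }t\geqslant-1,\qquad
 (v^+,v^-)=\bigl((\sigma,0),(\tilde\tau^{-1},1)\bigr)\ \text{ for }t\leqslant1 .
\]
Near any other point take $((1,0),(0,1))$. In each case $\|v_k\|$ is bounded uniformly in $t$.

For large $\rho$ we use instead balls of radius $c\rho$, rescaled to unit size. On these $|\sigma|\geqslant\frac12$, and the curvatures of $L_\pm$ are bounded harmonic forms. So $L_\pm$ have holomorphic frames $e_\pm$ with norms uniformly bounded above and below. We take $v^+=(e_+,0)$ and $v^-=(0,e_-)$, and apply Lemma~\ref{lem:frames}(i) and (H3).

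Altogether, on all of $X$ we obtain $|\bF|\lesssim\rho^{-2}$ and $|\nabla_{\bA}v_1|\lesssim\rho^{-1}|v_1|$. Since $\nabla_\theta=\partial_\theta-\Phi$,
\[
 \Phi v_1=-\tfrac{\ii m}2v_1-\nabla_\theta v_1 .
\]
The eigenvalues of the skew-Hermitian endomorphism $\Phi$ are $\pm\frac{\ii}2|\Phi|$. Hence $|\Phi|=m+O(\rho^{-1})$. By \eqref{eq:subharmonic} and Lemma~\ref{lem:linear}(i), $|\Phi|\leqslant m$. Now \eqref{eq:monotone} and Lemma~\ref{lem:frames}(i) give
\[
 \int_\R(m-|\Phi|)\,dt\leqslant-\log|\sigma|^2 .
\]
So $m-|\Phi|$ is nonnegative, Lipschitz, and integrable on each set $\{\rho\leqslant R\}\times\R$. It therefore tends to zero as $|t|\to\infty$ on these sets. Thus $|\Phi|\to m$ as $r\to\infty$.

Let $(L'_\pm,s'_\pm)$ be given by Proposition~\ref{prop:scattering}. As $s_+$ decays when $t\to+\infty$, we have $s_+=\iota s_+'$ for a holomorphic isomorphism $\iota\colon L'_+\to L_+$. The function $\log|\iota|^2=\lim_{t\to+\infty}u_+$ is harmonic on $Y$ and lies between $\log|\sigma|^2$ and $0$. So it tends to zero at infinity, and it vanishes. Hence $\iota$ is unitary. The same holds for $s_-$, so the datum is the given one. Finally, $D\neq0$ implies $d_A\Phi\not\equiv0$.
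\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Proposition~\ref{prop:scattering} defines the map in (a) and proves (b). It also shows that the metric of a monopole is admissible for its datum. So the map is injective by Proposition~\ref{prop:admissible}, and it is surjective by Proposition~\ref{prop:ismonopole}.

For (c), let $\sigma,\sigma'$ be two sections of $L_+\otimes L_-$ as in Definition~\ref{def:datum}. Their ratio is holomorphic and bounded near infinity. By Hartogs' theorem on the cone, which is a normal Stein space, it extends to a bounded holomorphic function on $Y$. So it is a constant of modulus one. We may therefore fix $\sigma$. The unitary automorphisms of $(L_+,L_-)$ which preserve $\sigma$ multiply $\tau$ by an arbitrary phase. This gives the stated quotient.

Replacing $H(t)$ by $H(t-t')$ replaces $s_\pm$ by $e^{\mp mt'/2}s_\pm$, and so replaces $\tau$ by $e^{mt'}\tau$. If $D$ is reduced and connected, then $\tau$ is unique up to $\C^\times$, and the last claim follows.
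\end{proof}

\section{Abelianization and the zero set}\label{sec:zero}

From now on $(A_n,\Phi_n)$ is a sequence as in Theorem~\ref{thm:limit}. By Theorem~\ref{thm:classification}, it is given by admissible metrics $H_n$ on the bundles $\cE_{\tau_n}$, with $\sigma$ fixed. We pass to the subsequence of Section~\ref{sec:ideals} and use the notation introduced there. Where $\Phi_n\neq0$, let $\ell_n$ be the eigenline of $2\ii\Phi_n$ with negative eigenvalue.

\subsection{The complement of $\cZ$}
Let $(y,t_*)\notin\cZ$. Then there are generators $f_\pm$ of $I_\pm(t_*)$ such that $f_+f_-/\sigma$ is a unit at $y$. Since $\sigma$ divides every element of $I_+(t_*)I_-(t_*)$, each $f_\pm$ generates $I_\pm(t_*)$ near $y$. In particular $\sigma/f_-$ is a local equation for $D_+(t_*)$. Take the sections $v_n^\pm$ of Lemma~\ref{lem:sections}, define $v_1,v_2$ by \eqref{eq:twisted} with $m=m_n$, and let $g$ be their Gram matrix.

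\begin{lemma}\label{lem:abelian}
On a neighbourhood of $(y,t_*)$ in $Y\times\C$, the matrices $g$ and $g^{-1}$ are bounded in every $C^k$, uniformly for large $n$. Up to errors which tend to zero in every $C^k$, the metric, the connection and the Higgs field are diagonal in the frame $(v_1,v_2)$, the line $\ell_n$ is spanned by $v_2$, and
\begin{gather}
 m_n-|\Phi_n|=\partial_t\log g_{22},\label{eq:defect}\\
 e^{m_nw/2}s_+=-(\sigma/f_-)\,v_2,\qquad e^{-m_nw/2}s_-=(\sigma/f_+)\,v_1 .\label{eq:slimit}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sections}, $\|v_k\|$ is bounded above and $|v_1\wedge v_2|$ is bounded below. So the bounds on $g$ follow from Lemma~\ref{lem:frames}(ii).

Since $H_n$ and $v_n^\pm$ are independent of $\theta$, so are $g_{11}$ and $g_{22}$, while $g_{12}$ depends on $\theta$ through a factor $e^{-\ii m_n\theta}$. All the $\theta$-derivatives of $g_{12}$ are bounded in every $C^k$. Hence $g_{12}=O(m_n^{-l})$ in $C^k$, for all $k$ and $l$. Up to errors of this kind, the Chern connection is diagonal and $\nabla_\theta v_k=\frac{\ii}2(\partial_t\log g_{kk})v_k$. Using $\Phi_n=\partial_\theta-\nabla_\theta$, we obtain
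\[
 2\ii\Phi_n=\operatorname{diag}\bigl(m_n+\partial_t\log g_{11},\ -m_n+\partial_t\log g_{22}\bigr)
\]
up to the same errors. This gives \eqref{eq:defect} and the claim about $\ell_n$.

By \eqref{eq:identities},
\[
 (v_n^+\wedge v_n^-)\,e^{m_nw/2}s_+=e^{m_nw}a_n^-\,v_1-a_n^+\,v_2 .
\]
The coefficients are holomorphic, and Lemma~\ref{lem:sections} gives their limits. This proves the first formula in \eqref{eq:slimit}. The second is similar.
\end{proof}

Consequently, on compact subsets of $X\setminus\cZ$ the curvatures and their covariant derivatives are bounded, $m_n-|\Phi_n|$ is bounded in every $C^k$, and $d_{A_n}(\Phi_n/|\Phi_n|)\to0$ smoothly. In particular $Z\subset\cZ$.

\subsection{Zeros near the coassociatives}

\begin{proposition}\label{prop:divisors}
Every point of $|D_j|\times\{t_j\}$ is a limit of zeros $x_n$ of $\Phi_n$.
\end{proposition}

\begin{proof}
The set of such limits is closed. So it suffices to consider $(y,t_j)$, where $y\in|D_j|\setminus(C_{j-1}\cup C_j)$ is a smooth point of $|D|$. Choose $\delta$ small, and then a small holomorphic disc $B$ which meets $|D|$ only at $y$, transversally. The boundary of the cylinder $B\times[t_j-\delta,t_j+\delta]$ is a $2$-sphere disjoint from $\cZ$. So $\ell_n$ is defined on it for large $n$.

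Project $e^{m_nt/2}s_+$ orthogonally to $\ell_n$. By \eqref{eq:slimit}, the resulting section does not vanish on the side of the cylinder. On the two end discs, $\ell_n$ is trivialized by the projection of $v_2$. In these trivializations the winding numbers of the section along $\partial B$ are the multiplicities at $y$ of $D_+(t_j\mp\delta)$. The degree of $\ell_n$ on the sphere is therefore, up to sign, the multiplicity of $D_j$ at $y$. This is not zero, so $\Phi_n$ vanishes inside the cylinder for all large $n$. The cylinder can be taken arbitrarily small.
\end{proof}

\subsection{Zeros near the associatives}
Here a Hopf invariant replaces the degree.

\begin{lemma}\label{lem:Hopf}
Let $t_j<t<t_{j+1}$. For all but finitely many $y\in C_j$ the following holds. Let $B$ be a sufficiently small closed ball, centred at $y$, in a smooth complex surface which meets $C_j$ only at $y$. Then for large $n$ the map $\partial B\to\PP^1$ defined by $\ell_n$, in a trivialization over $B\times\{t\}$, has nonzero Hopf invariant.
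\end{lemma}

\begin{proof}
A torsion-free sheaf on a smooth threefold has projective dimension at most one outside a discrete set. By \eqref{eq:flatlimit}, near all but finitely many $y\in C_j$ there is thus a resolution
\[
 0\to\cO^k\xrightarrow{M}\cO^{k+2}\xrightarrow{P}\bar I_+(t)\oplus\bar I_-(t)\cong\cE_{q(t)}\to0 .
\]
Lift the generators to a neighbourhood of $(y,q(t))$ in $Y\times Q$. By flatness, the sheaf of relations is free there and restricts to the sheaf of relations on each fibre. So for large $n$ we have $\cE_{q_n(t)}=\operatorname{coker}M_n$ on a fixed neighbourhood of $y$, with $M_n\to M$ uniformly. As $\cE_{q_n(t)}$ is locally free of rank two, $M_n$ is injective at every point.

Regard $P$ as a map to $\cO^2$, and restrict to $B$. The complex
\[
 0\to\cO_B^k\xrightarrow{M}\cO_B^{k+2}\xrightarrow{P}\cO_B^2\to0
\]
is exact away from $y$. Since $\dim B=2$, the acyclicity lemma shows that its only homology is the cokernel of $P$. This has finite length $\nu$, and $\nu>0$ because $y\in C_j$. The class of such a resolution in $K(B,\partial B)\cong\mathbb Z$ is additive in the sheaf resolved, and the Koszul complex of a point gives a generator \cite{AH}. So the class is $\pm\nu$. In other words,
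\[
 (M^*,P)\colon\partial B\to\mathrm{GL}_{k+2}(\C)
\]
represents $\pm\nu$ in $\pi_3(\mathrm{GL}_{k+2}(\C))=\mathbb Z$. For large $n$ the same is true of $(M_n^*,P)$.

Over all of $B$ we have
\[
 \C^{k+2}=\operatorname{im}M_n\oplus(\operatorname{im}M_n)^\perp,\qquad(\operatorname{im}M_n)^\perp\cong\cE_{q_n(t)} .
\]
For this splitting $(M_n^*,P)$ is block triangular, and its first diagonal block is invertible on all of $B$. The second block is an isomorphism $P_n\colon\cE_{q_n(t)}|_{\partial B}\to\C^2$. In a trivialization over $B$, it therefore represents $\pm\nu\in\pi_3(\mathrm{GL}_2(\C))$.

Identify $\cE_{\tau_n}$ with $\cE_{q_n(t)}$ by $(a,b)\mapsto(e^{m_nt/2}a,e^{-m_nt/2}b)$. Near each point of $\partial B$, this sends the section $v_2$ of Lemma~\ref{lem:abelian}, taken at $w=t$, to
\[
 (e^{m_nt}a_n^-,b_n^-)\longrightarrow(0,f_-).
\]
This convergence takes place in $L_+\oplus L_-$. It also holds for the coefficients in a local frame of the family $\cE_q$. Indeed, by Cramer's rule these coefficients are obtained by dividing convergent holomorphic functions by $\sigma$ times a convergent unit. Lemma~\ref{lem:abelian} now shows that $P_n(\ell_n)\to0\oplus\C$ uniformly on $\partial B$. So $\ell_n$ is homotopic to $P_n^{-1}(0\oplus\C)$. The orbit map $\mathrm{GL}_2(\C)\to\PP^1$ is an isomorphism on $\pi_3$, so the Hopf invariant is $\pm\nu$.
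\end{proof}

\begin{proposition}\label{prop:zero}
We have $Z=\cZ$, and every point of $\cZ$ is a limit of zeros $x_n$ of $\Phi_n$. An irreducible component of $C_{j-1}$ or $C_j$ which is not contained in $|D_j|$ belongs to both curves.
\end{proposition}

\begin{proof}
In Lemma~\ref{lem:Hopf}, the line $\ell_n$ cannot extend over $B\times\{t\}$. So $\Phi_n$ has a zero there for all large $n$, and $B$ can be taken arbitrarily small. By Proposition~\ref{prop:algebra}, $C_j$ has no isolated points, so the points $(y,t)$ covered by the lemma are dense in $C_j\times\overline{(t_j,t_{j+1})}$. Together with Proposition~\ref{prop:divisors}, \eqref{eq:Z} and the inclusion $Z\subset\cZ$, this proves the first sentence.

Suppose that a component of $C_{j-1}$ is contained in neither $|D_j|$ nor $C_j$. Apply Lemma~\ref{lem:Hopf} at a general point of it and at height $t_j-\delta$, with $B$ disjoint from $|D_j|\cup C_j$. The $4$-ball
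\[
 \bigl(\partial B\times[t_j-\delta,t_j+\delta]\bigr)\cup\bigl(B\times\{t_j+\delta\}\bigr)
\]
is disjoint from $\cZ$, so $\ell_n$ extends over it for large $n$. In a trivialization over $B\times[t_j-\delta,t_j+\delta]$, the Hopf invariant on $\partial B\times\{t_j-\delta\}$ is then zero. This is a contradiction. The argument for $C_j$ is the same.
\end{proof}

\section{Convergence as measures}\label{sec: measures}\label{sec:measures}

\begin{proposition}\label{prop:measures}
We have $\mu_n\rightharpoonup\mu:=4\pi\sum_j[D_j\times\{t_j\}]$, and $m_n-|\Phi_n|\to G\ast\mu$ smoothly on compact subsets of $X\setminus\cZ$.
\end{proposition}

\begin{proof}
The claimed limits are fixed, so we may pass to further subsequences. Put
\[
 \phi_n=\frac{m_n^2-|\Phi_n|^2}{2m_n}\geqslant0,\qquad u_{n,\pm}=\log|s_\pm|^2_{H_n}\pm m_nt .
\]
Then $\Delta\phi_n=\mu_n$ by \eqref{eq:subharmonic}. By Lemma~\ref{lem:abelian}, $\phi_n=m_n-|\Phi_n|+o(1)$ is locally bounded off $\cZ$. The functions $u_{n,\pm}$ are subharmonic and lie between $\log|\sigma|^2$ and $0$. By the compactness of families of subharmonic functions, we may assume that $\phi_n\to\phi$ and $u_{n,\pm}\to u_\pm$ in $L^1_{\mathrm{loc}}(X)$.

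Off $|D|\times\R$, Lemma~\ref{lem:abelian} shows that $s_+$ and $s_-$ become orthogonal. It also shows, through \eqref{eq:defect} and \eqref{eq:slimit}, that $\partial_tu_{n,+}-\phi_n\to0$ there. Hence
\begin{equation}\label{eq:limits}
 u_++u_-=\log|\sigma|^2,\qquad\partial_tu_+=\phi
\end{equation}
off $|D|\times\R$. Both identities hold as distributions on all of $X$. For the second, multiply a test function by cutoffs which depend only on $y$ and vanish near $|D|$, and use that $u_+$ and $\phi$ are locally integrable.

By \eqref{eq:limits} and \eqref{eq:PL}, the nonnegative measures $-\Delta u_\pm$ have sum $4\pi[D\times\R]$. So $-\Delta u_+$ is supported on $|D|\times\R$ and gives no mass to sets of zero $\mathcal H^5$-measure. In particular it gives no mass to $\cZ$ or to the slices $Y\times\{t_j\}$. Near any other point, \eqref{eq:slimit} shows that $u_+-\log|\sigma/f_-|^2$ is smooth, and $\sigma/f_-$ is a local equation for $D_+(t)$. Therefore
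\[
 -\Delta u_+=4\pi\,[D_+(t)]\otimes dt .
\]
Differentiating in $t$ gives
\[
 \Delta\phi=4\pi\sum_j\bigl[\bigl(D_+(t_j-0)-D_+(t_j+0)\bigr)\times\{t_j\}\bigr]=\mu .
\]
The nonnegative measures $\mu_n=\Delta\phi_n$ converge to $\mu$ as distributions, and hence as Radon measures.

By the Riesz decomposition, $\phi-G\ast\mu$ is a nonnegative harmonic function, so it is constant. The constant is zero, because \eqref{eq:limits} gives $\int_\R\phi\,dt\leqslant-\log|\sigma|^2<\infty$ off $|D|$. The bounds of Lemma~\ref{lem:abelian} make the convergence smooth off $\cZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Take $t_j$, $D_j$ and $C_j$ from Section~\ref{sec:ideals}. Part (a) is Proposition~\ref{prop:measures}. Part (b) follows from (a), \eqref{eq:Z} and Proposition~\ref{prop:zero}. The first sentence of (c) follows from Lemma~\ref{lem:abelian} and Proposition~\ref{prop:measures}.

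For the second sentence, suppose that $F_{A_n}$ is bounded on a ball about a point of $Z$. Then so is $d_{A_n}\Phi_n$, by \eqref{eq:monopole}. The ball contains a zero of $\Phi_n$ for large $n$, so $|\Phi_n|$ is bounded on it. But the ball also contains points outside $Z$, where $|\Phi_n|\to\infty$. This is a contradiction.

Finally, (d) follows from (a), (b) and the computation in Section~\ref{sec:constant}.
\end{proof}

\begin{thebibliography}{GSTW}

\bibitem[AH]{AH} M. F. Atiyah and F. Hirzebruch, \emph{The Riemann--Roch theorem for analytic embeddings}, Topology \textbf{1} (1962), 151--166.

\bibitem[Ba]{Ba} M. Badran, \emph{Nonabelian Higgs fields from minimal submanifolds}, arXiv:2610.35837.

\bibitem[BS]{BS} S. Bando and Y.-T. Siu, \emph{Stable sheaves and Einstein--Hermitian metrics}, in: Geometry and Analysis on Complex Manifolds, World Scientific, 1994, 39--50.

\bibitem[ChH]{ChH} B. Charbonneau and J. Hurtubise, \emph{Singular Hermitian--Einstein monopoles on the product of a circle and a Riemann surface}, Int. Math. Res. Not. (2011), 175--216.

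\bibitem[CoH]{CoH} R. J. Conlon and H.-J. Hein, \emph{Asymptotically conical Calabi--Yau manifolds, I}, Duke Math. J. \textbf{162} (2013), 2855--2902.

\bibitem[D84]{D84} S. K. Donaldson, \emph{Nahm's equations and the classification of monopoles}, Comm. Math. Phys. \textbf{96} (1984), 387--407.

\bibitem[D92]{D92} S. K. Donaldson, \emph{Boundary value problems for Yang--Mills fields}, J. Geom. Phys. \textbf{8} (1992), 89--122.

\bibitem[DS]{DS} S. K. Donaldson and E. Segal, \emph{Gauge theory in higher dimensions, II}, Surv. Differ. Geom. \textbf{16} (2011), 1--41.

\bibitem[F26]{F26} D. Fadel, \emph{The large mass limit of monopoles: abelian limits and Dirac singularities}, arXiv:2607.29667.

\bibitem[FNO]{FNO} D. Fadel, \'A. Nagy and G. Oliveira, \emph{The asymptotic geometry of $G_2$-monopoles}, arXiv:2009.06788.

\bibitem[FO19]{FO19} D. Fadel and G. Oliveira, \emph{The limit of large mass monopoles}, Proc. Lond. Math. Soc. \textbf{119} (2019), 1531--1559; corrected and expanded in arXiv version 5.

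\bibitem[FO26]{FO26} D. Fadel and G. Oliveira, \emph{Large mass limits of $\mathrm G_2$ and Calabi--Yau monopoles: calibrated concentration, Higgs zeros, and abelianization}, arXiv:2608.05128.

\bibitem[GSTW]{GSTW} D. Greb, B. Sibley, M. Toma and R. Wentworth, \emph{Complex algebraic compactifications of the moduli space of Hermitian Yang--Mills connections on a projective manifold}, Geom. Topol. \textbf{25} (2021), 1719--1818.

\bibitem[Hi]{Hi} N. J. Hitchin, \emph{Monopoles and geodesics}, Comm. Math. Phys. \textbf{83} (1982), 579--602.

\bibitem[Hu]{Hu} J. Hurtubise, \emph{Monopoles and rational maps: a note on a theorem of Donaldson}, Comm. Math. Phys. \textbf{100} (1985), 191--196.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[JW]{JW} A. Jacob and T. Walpuski, \emph{Hermitian Yang--Mills metrics on reflexive sheaves over asymptotically cylindrical K\"ahler manifolds}, Comm. Partial Differential Equations \textbf{43} (2018); arXiv:1603.07702.

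\bibitem[Ja]{Ja} S. Jarvis, \emph{Construction of Euclidean monopoles}, Proc. Lond. Math. Soc. \textbf{77} (1998), 193--214.

\bibitem[KS]{KS} S. Kebekus and C. Schnell, \emph{Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J. Amer. Math. Soc. \textbf{34} (2021), 315--368.

\bibitem[Le]{Le} C. Lewis, \emph{$\mathrm{Spin}(7)$ instantons}, D.Phil. thesis, University of Oxford, 1998.

\bibitem[LY]{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem[L25]{L25} Y. Li, \emph{The large mass limit of $G_2$ and Calabi--Yau monopoles}, arXiv:2503.12075.

\bibitem[L26]{L26} Y. Li, \emph{Large mass $G_2$ and Calabi--Yau monopoles near a smooth calibrated submanifold}, arXiv:2612.13910.

\bibitem[O14]{O14} G. Oliveira, \emph{Monopoles on the Bryant--Salamon $G_2$-manifolds}, J. Geom. Phys. \textbf{86} (2014), 599--632.

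\bibitem[PPS]{PPS} D. Parise, A. Pigati and D. Stern, \emph{Nonabelian Yang--Mills--Higgs and Plateau's problem in codimension three}, arXiv:2502.07756.

\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{Lectures on differential geometry}, International Press, 1994.

\bibitem[U]{U} K. K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. \textbf{83} (1982), 31--42.

\end{thebibliography}

\end{document}
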